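\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\def\bbe{\mathbb E}
\def\bbp{\mathbb P}
\def\bbr{\mathbb R}
\def\bbz{\mathbb Z}
\def\one{\mathbf 1}
\def\calu{\mathcal U}
\def\call{\mathcal L}
\def\CP{\operatorname{CP}}
\def\dist{\mathfrak d}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{On Kolmogorov's Uniform Limit Theorem in Total Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the accuracy, in total variation, of the infinitely divisible approximation of sums of independent random vectors with a bounded number of modes. No moment, symmetry or domain of attraction is assumed. For $n$ identically distributed summands in $\bbr^d$, the worst error over all star unimodal laws has exact order $1/n$. Over all mixtures of a fixed number (at least two) of such laws, it has exact order $n^{-2/3}$. The first rate follows from a quantitative form of Khintchine's theorem for summands which need not be identically distributed. This bound is invariant under affine maps, involves only truncated second moments, and has a constant which is polynomial in the dimension. It also holds for completely arbitrary summands, once each of them is subjected to a small multiplicative noise.

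\medskip\noindent
Keywords: Infinite Divisibility, Compound Poisson Approximation, Unimodality, Uniform Limit Theorems, Total Variation Distance. MSC 2020: 60E07, 60F05, 60G50.
\end{abstract}

\section{Introduction}

By a theorem of Khintchine, the limit laws of sums of small independent random variables are the infinitely divisible ones. Arras and Houdr\'e \cite{AH} developed Stein's method in order to make such limit theorems quantitative. Their bounds for general sums are in a smooth Wasserstein distance, on the line, for self-decomposable targets with finite mean. They single out general infinitely divisible laws, higher dimensions and the absence of a first moment as the cases left to be treated.

The classical way to drop all these restrictions at once is due to Kolmogorov \cite{K}. It is to ask how far the $n$-fold convolution $F^n$ can be from the whole class of infinitely divisible laws. On the line and in Kolmogorov distance, after work of Prokhorov, Meshalkin \cite{M}, Le Cam and others, Arak showed that the worst error has order $n^{-2/3}$ (see \cite{A81,AZ}). In $\bbr^d$, Presman \cite{P73} obtained the bound $C_dn^{-1/3}$ for distribution functions. The rate $1/n$ is known, in the same distances, when the characteristic function of $F$ is nonnegative \cite{A80,Z89}. We refer the reader to \cite{AZ,CN} for the history of the problem.

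Much less is known in total variation. Prokhorov \cite{Pr} proved that the error tends to zero, with no rate, for each fixed law which is discrete or has an absolutely continuous component. Zaitsev \cite{Z91} then found a law for which it does not tend to zero at all. A uniform theorem can therefore hold only on a proper class of laws. The rates we are aware of concern rare events \cite{LC,BH}, summands subject to moment or lattice conditions (see \cite{CN} and the recent paper \cite{CJ}), or laws with finitely many atoms \cite{P83,C03}. In particular, Presman \cite{P83} obtained the order $n^{-2/3}$ for binomial laws.

In this paper we show that a bound on the number of modes is enough for a uniform theorem in total variation, in every dimension, and we find the exact rates. They are $1/n$ for one mode and $n^{-2/3}$ for any larger number. The tails are arbitrary. The approximating law is a shifted compound Poisson law, built explicitly from the summands. The usual accompanying laws do not attain the rate $1/n$, however they are centered. We work directly with generators; in particular, we do not solve the Stein equation of \cite{AH} for a prescribed general target.

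The paper is organized as follows. Section \ref{sec:prel} fixes the notation and the classes of laws. Section \ref{sec:smooth} attaches a sequence of norms to a sum, and shows that the law of the sum is smooth with respect to them. Section \ref{sec:uni} contains the first main result, Theorem \ref{thm:main}, on unimodal summands with different laws. Section \ref{sec:multi} treats several modes, and leads to the second one, Theorem \ref{thm:multi}. Section \ref{sec:appl} gives explicit corollaries and the matching lower bounds, which are collected in Theorem \ref{thm:exact}. Three elementary lemmas are deferred to an appendix.

\section{Preliminaries}\label{sec:prel}

Products, powers and exponentials of measures are taken in the sense of convolution. We write $\delta_x$ for the Dirac mass, $I=\delta_0$, $\call(X)$ for the law of $X$, and $\overline M$ for the image of $M$ under $x\mapsto-x$. The total variation norm is $\|M\|=|M|(\bbr^d)$. For a finite positive measure $\Lambda$,
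\[
\CP(\Lambda)=\exp(\Lambda-\|\Lambda\|I)\ge e^{-\|\Lambda\|}\Lambda
\]
is the corresponding compound Poisson law. We write $M\equiv M'$ if $M-M'$ is a multiple of $I$. Two such measures with the same total mass are equal. The quantity to be estimated is
\[
\dist(P)=\inf\{\|P-D\|:\ D\text{ is infinitely divisible}\}.
\]

For $0<\kappa\le1/2$, let $\calu(\kappa)$ be the class of laws on $\bbr^d$ of the vectors
\begin{equation}\label{eq:class}
X=x_0+RZ.
\end{equation}
Here $x_0\in\bbr^d$, the random vector $Z$ is arbitrary, and $R\in[0,1]$ is a random variable, independent of $Z$, whose law dominates the Lebesgue measure on $[1-\kappa,1]$.

\begin{exmp}\label{ex:class}
(i) By Khintchine's representation, the unimodal laws on $\bbr$ are those of the form \eqref{eq:class} with $R$ uniform on $[0,1]$. They include all self-decomposable laws \cite{Y}.

(ii) A law on $\bbr^d$ is \emph{star unimodal} if it has the form \eqref{eq:class} with $R^d$ uniform on $[0,1]$, see \cite{OS,DJ}. For a law with a density, this means that the density decreases along every ray issued from $x_0$. All these laws belong to $\calu(1/(2d))$.

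(iii) If an arbitrary random vector is multiplied by an independent factor, uniform on $[1-\kappa,1]$, then the resulting law belongs to $\calu(\kappa)$.

(iv) Suppose that $k$ points cut $\bbr$ into open intervals on each of which $F$ has a monotone density. Then $F$ is a mixture of at most $2k+1$ unimodal laws. Atoms at the $k$ points are allowed.
\end{exmp}

Throughout, $W$ is a random variable with density
\[
w(r)=\frac2\kappa\sin^2\frac{\pi(1-r)}\kappa,\qquad 1-\kappa\le r\le1 .
\]
Its Fisher information is $(2\pi/\kappa)^2$, and $\call(R)\ge(\kappa/2)\call(W)$.

We next describe how errors will be measured. A \emph{norm} $|\cdot|$ is here allowed to take the value $+\infty$. Let $\partial_x$ be the Schwartz distribution $\frac{d}{dt}\delta_{tx}|_{t=0}$. A probability measure $g$ is \emph{regular} for $|\cdot|$ if $\|\partial_xg\|\le|x|$ whenever $|x|<\infty$. For a finite signed measure $T$, or a finite sum of derivatives of such measures, set
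\[
[T]_s=\sup\{\|Tg_1\cdots g_s\|:\ g_1,\dots,g_s\text{ regular}\}.
\]
This seminorm is invariant under translations, and
\begin{equation}\label{eq:mult}
[T]_{s+1}\le[T]_s\le\|T\|,\qquad [TT']_{s+t}\le[T]_s[T']_t .
\end{equation}
Taylor's formula gives $[\delta_x-\sum_{r<s}\partial_x^r/r!]_s\le|x|^s/s!$. Hence, if $M$ has bounded support and all its moments of order less than $s$ vanish, then
\begin{equation}\label{eq:taylor}
[M]_s\le\frac1{s!}\int|x|^s\,|M|(dx).
\end{equation}
In particular,
\begin{equation}\label{eq:diff}
[\delta_x-I]_1\le2\wedge|x|,\qquad[\delta_x+\delta_{-x}-2I]_2\le4\wedge|x|^2 .
\end{equation}
Finally, if $G=\Lambda-\|\Lambda\|I$ with $\Lambda\ge0$, then $e^{tG}$ is a probability measure for $t\ge0$. The integral form of the remainder then gives
\begin{equation}\label{eq:exp}
[e^G-I-G]_4\le\tfrac12[G]_2^2,\qquad[e^G-I-G-\tfrac12G^2]_6\le\tfrac16[G]_2^3 .
\end{equation}

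\section{Scales and Smoothing}\label{sec:smooth}

Let $Z_1,\dots,Z_n$ be independent random vectors in $\bbr^d$. For $\xi\in\bbr^d$, set
\begin{equation}\label{eq:Delta}
\varepsilon_j(\xi)=\bbe\big(1\wedge\langle\xi,Z_j\rangle^2\big),\qquad N(\xi)=\sum_{j=1}^n\varepsilon_j(\xi),\qquad
\Delta=\sup_{\xi\in\bbr^d}\frac{\sum_{j=1}^n\varepsilon_j(\xi)^2}{(1+N(\xi))^2}.
\end{equation}
In the absence of moments, a sum has no single natural scale. We use instead the sequence of norms
\[
|x|_m=\sup\{|\langle\xi,x\rangle|:\ N(\xi)\le4^m\},\qquad m=0,1,2,\dots,
\]
and denote by $[\,\cdot\,]_{m,s}$ the seminorm $[\,\cdot\,]_s$ attached to $|\cdot|_m$. Since $N$ is continuous and $N(0)=0$, the unit balls of these norms are bounded. Since $N(2\xi)\le4N(\xi)$,
\begin{equation}\label{eq:double}
|x|_{m+1}\ge2|x|_m .
\end{equation}

\begin{lem}\label{lem:alpha}
Let $\alpha_{j,m}=\bbe(1\wedge|Z_j|_m^2)$. Then $\sum_{j}\alpha_{j,m}^2\le4d^4\,16^m\Delta$.
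\end{lem}

\begin{proof}
Let $K$ be the intersection of $\{N\le4^m\}$ with a closed Euclidean ball centered at the origin. Choose $\xi_1,\dots,\xi_d\in K$ maximizing $|\det(\xi_1,\dots,\xi_d)|$. By Cramer's rule, the coordinates in this basis of any $\xi\in K$ lie in $[-1,1]$. Therefore
\[
\bbe\Big(1\wedge\sup_{\xi\in K}\langle\xi,Z_j\rangle^2\Big)\le d\sum_{i=1}^d\varepsilon_j(\xi_i).
\]
As a sequence in $j$, the right-hand side has $\ell^2$ norm at most $d^2(1+4^m)\sqrt\Delta$. Let the radius of the ball increase to infinity.
\end{proof}

The next result extracts six regular factors from a sum. Splitting off a smooth component and integrating by parts is a standard device, see e.g.\ \cite{BC}. What matters here is that the estimate does not depend on the laws of the $Z_i$.

\begin{prop}\label{prop:smooth}
Let $J\subset\{1,\dots,n\}$ and $\lambda\ge1$ satisfy $N\le\lambda(1+\sum_{i\in J}\varepsilon_i)$, and let $0<\theta<1$. For $i\in J$, let $W_i$ be a copy of $W$, and let $\chi_i\in\{0,\dots,6\}$ take each nonzero value with probability $\theta/6$. Assume that all the $Z_i$, $W_i$, $\chi_i$ are independent. For $1\le s\le6$, let $g_s$ be the conditional law of $\sum_{i:\chi_i=s}W_iZ_i$ given $(\chi,Z)$.

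Then there is an integer $m^*\ge0$, a function of $(\chi,Z)$, such that $g_1,\dots,g_6$ are regular for $|\cdot|_{m^*}$ and, for all integers $q\ge1$ and $m\ge0$,
\[
\bbp(m^*=m)\le C_q\Big(\frac{\lambda d}{\theta\kappa^2}\Big)^q4^{-qm},
\]
where $C_q$ depends only on $q$.
\end{prop}

\begin{proof}
Put $b=2\pi/\kappa$ and $\Sigma_s=\sum_{i:\chi_i=s}Z_iZ_i^{\top}$. Let $Q_s(x)$ be the least value of $\sum c_i^2$ over the representations $x=\sum_{i:\chi_i=s}c_iZ_i$, and $+\infty$ if there is none. By linear algebra,
\[
Q_s(x)=\sup\{\langle\xi,x\rangle^2:\ \xi^\top\Sigma_s\xi\le1\}=\lim_{\zeta\downarrow0}x^\top(\Sigma_s+\zeta\,\mathrm{Id})^{-1}x .
\]
Fix $(\chi,Z)$ and a representation of $x$. For a test function $f$, integration by parts in the $W_i$ gives
\[
\int\langle x,\nabla f\rangle\,dg_s=-\bbe_W\Big[f\Big(\sum_{i:\chi_i=s}W_iZ_i\Big)\sum_{i:\chi_i=s}c_i\frac{w'(W_i)}{w(W_i)}\Big].
\]
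The variables $(w'/w)(W_i)$ are independent and centered, with variance $b^2$. Thus
\[
\|\partial_xg_s\|\le b\sqrt{Q_s(x)}=\sup_{\xi\in K_s}\langle\xi,x\rangle,\qquad K_s=\{\xi:\ \xi^\top\Sigma_s\xi\le b^2\}.
\]
Now let
\[
T_s=\sum_{i\in J}t_i,\qquad t_i=\int\big(1\wedge Q_s(z)\big)\,\bbp(Z_i\in dz).
\]
On $K_s$ we have $N\le\lambda(1+b^2T_s)$. So all the $g_s$ are regular for $|\cdot|_{m^*}$, where $m^*$ is the least $m\ge0$ with $\lambda(1+b^2\max_sT_s)\le4^m$.

It remains to bound the moments of $T_s$. Since $0\le t_i\le1$,
\[
(T_s-q)_+^q\le q!\sum_{B\subset J,\,|B|=q}\ \prod_{i\in B}t_i .
\]
Set $\Sigma_{B}=\zeta\,\mathrm{Id}+\sum_{i\notin B:\chi_i=s}Z_iZ_i^\top$. This matrix is at most $\Sigma_s+\zeta\,\mathrm{Id}$, and is independent of $(\chi_i,Z_i)_{i\in B}$. Hence
\[
\bbe\prod_{i\in B}t_i\le\lim_{\zeta\downarrow0}\Big(\frac6\theta\Big)^q\,\bbe\prod_{i\in B}\one_{\chi_i=s}\big(1\wedge Z_i^\top\Sigma_B^{-1}Z_i\big).
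\]
Sum over $B$, and apply Lemma \ref{lem:lev} of the Appendix to the vectors with label $s$. This gives $\bbe(T_s-q)_+^q\le q!\,(6(q+1)d/\theta)^q$, and Markov's inequality finishes the proof.
\end{proof}

The proposition is used as follows. Let $P_i$, $i\in J$, be probability measures with $P_i\ge\theta\call(WZ_i)$. A vector with law $P_i$ can be taken equal to $W_iZ_i$ when $\chi_i\ne0$, and to a suitable independent vector otherwise. Given $(\chi,Z)$, the law of the sum of these vectors has $g_1\cdots g_6$ as a convolution factor. Hence, for every finite signed measure $M$,
\begin{equation}\label{eq:smooth}
\Big\|M\prod_{i\in J}P_i\Big\|\le C_q\Big(\frac{\lambda d}{\theta\kappa^2}\Big)^q\sum_{m\ge0}4^{-qm}[M]_{m,6}.
\end{equation}

\section{A General Upper Bound for Unimodal Summands}\label{sec:uni}

We first approximate a single summand. A centering which suits one of the norms $|\cdot|_m$ need not suit the others. We therefore center only the innermost part of the law, and cancel the effect of the rest by additional jumps.

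\begin{prop}\label{prop:local}
Let $Z$ be one of the $Z_j$, let $R$ be as in \eqref{eq:class}, and put $F=\call(RZ)$, $H=\call(WZ)$,
\[
\alpha_l=\bbe(1\wedge|Z|_l^2),\qquad\eta^2=\sum_{l\ge0}32^{-l}\alpha_l^2 .
\]
There is a shifted compound Poisson law $D\ge(\kappa/24)H$ such that, for all $m\ge0$,
\[
[F-D]_{m,6}\le\kappa^{-c}\,2^{35m}\eta^2,
\]
where $c$ is an absolute constant.
\end{prop}

\begin{proof}
In this proof, $C$ denotes constants bounded by a fixed power of $1/\kappa$. Let $c_0$ be a sufficiently small absolute multiple of $\kappa^6$. Since $\alpha_l$ increases with $l$, the integers $l\ge0$ with $\alpha_l\le c_02^{-15l}$ form an initial segment. If $m$ is outside this segment, then any probability measure $D$ satisfies
\[
[F-D]_{m,6}\le2\le2c_0^{-2}2^{30m}\alpha_m^2\le C2^{35m}\eta^2 .
\]
If the segment is empty, we may thus take $D=\CP(F)$, since $F\ge(\kappa/2)H$. If it is infinite, then $Z=0$ and we take $D=I$. Otherwise let $K$ be its last element, and put $h=2^K\alpha_K\le c_0$. Then
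\begin{equation}\label{eq:h}
h^{5/2}\le32^{-K}\alpha_K^2\le\eta^2 .
\end{equation}

\emph{Step 1: the construction.} Let $X=RZ$. Split the probability space into the events
\[
B=\{|Z|_K\le1\},\qquad C_l=\{|Z|_{l-1}\le1<|Z|_l\},\quad0\le l\le K,
\]
where $|\cdot|_{-1}=0$. Let $F_l$ be the law of $X$ restricted to $C_l$, let $p_l$ be its mass, and let $p=\sum_lp_l$. Note that $p_0+\dots+p_l\le\alpha_l$. Indices with $p_l=0$ are omitted below. Define
\begin{gather*}
a=\bbe(X\one_B),\qquad\beta=\call(X\one_B-a)-I,\qquad\tau_l=F_l-p_lI,\qquad\tau=\sum_l\tau_l,\\
F_{>l}=\tfrac12F_l+\sum_{i>l}F_i,\qquad\tau_{>l}=\tfrac12\tau_l+\sum_{i>l}\tau_i,\qquad p_{<l}=\tfrac12p_l+\sum_{i<l}p_i .
\end{gather*}
Then $\sum_l\tau_{>l}\tau_l=\tau^2/2$, $\|F_{>l}\|=p-p_{<l}$, and
\[
A:=\delta_{-a}F-I=\beta+\delta_{-a}\tau .
\]
Further, let
\[
\beta_l=\beta+\tau_{>l}+\overline\tau_{>l},\qquad w_l=2^lp_l,\qquad\gamma_l=\exp(\beta_l/w_l),\qquad u_l=w_l+2p_{<l}.
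\]
Each $\gamma_l$ is a compound Poisson law, and $u_l\le3\cdot2^l\alpha_l\le3h$.

We shall need to subtract a multiple of $\overline F_l$, which $F$ need not dominate. With the polynomials $q_y$ of Lemma \ref{lem:poly}, we replace $\overline F_l$ by the signed measure
\[
\Phi_l=\bbe\big[\one_{C_l}\,q_{-R}(W)\,\delta_{WZ}\big].
\]
It has total mass $p_l$. Moreover $\|\Phi_l\|\le c_1\kappa^{-5}p_l$ and $\sum_l|\Phi_l|\le c_1\kappa^{-5}H$, with $c_1$ absolute. Now set
\begin{equation}\label{eq:Lambda}
\Lambda=(1-p)\delta_{-a}F+\Pi-\delta_{-a}\sum_lu_l\Phi_l,\qquad\Pi=\sum_l\big(\overline F_{>l}F_l+w_l\gamma_l\overline F_l\big)\ge0 .
\end{equation}
Since $p\le1/2$, the choice of $c_0$ gives $\Lambda\ge(\kappa/8)\delta_{-a}H$. Also $\sum_lp_lp_{<l}=p^2/2$, so the mass of $\Lambda$ is $1-p-p^2/2\le1$. Thus $D=\delta_a\CP(\Lambda)$ is a shifted compound Poisson law, and $D\ge(\kappa/24)H$.

\emph{Step 2: two identities.} Define $M$ by $\Lambda-\|\Lambda\|I=A+M$, and let
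\[
M_0=\sum_l\big(\overline\tau_{>l}\tau_l+w_l(\gamma_l-I)\overline F_l-p_l\beta_l\big).
\]
Both measures have total mass zero. Expanding, and using $\sum_lp_lF_{>l}=\sum_lp_{<l}F_l$, we find
\begin{equation}\label{eq:Mequiv}
M_0\equiv\Pi-p(\beta+\tau)-\sum_lu_l\overline F_l,\qquad M\equiv\Pi-pA-\delta_{-a}\sum_lu_l\Phi_l .
\end{equation}
Consequently,
\begin{equation}\label{eq:id1}
M-M_0=-(\delta_{-a}-I)\Big(p\tau+\sum_lu_l\Phi_l\Big)-\sum_lu_l(\Phi_l-\overline F_l).
\end{equation}
On the other hand, $\beta\tau+\tau^2/2=\sum_l(\beta+\tau_{>l})\tau_l$, so the definitions of $M_0$ and $\beta_l$ give
\begin{equation}\label{eq:id2}
M_0+\tfrac12(\beta+\tau)^2=\tfrac12\beta^2+\sum_l\beta_l(\tau_l+\overline\tau_l)+\sum_l\big(w_l(\gamma_l-I)-\beta_l\big)\overline F_l .
\end{equation}

\emph{Step 3: the estimates.} Fix $m\le K$, and drop the index $m$ from the norm and the seminorms. On $B$ we have $|X|\le|Z|\le1$. Hence $\bbe|X\one_B|^2\le\alpha_m$ and $|a|^2\le\alpha_m\le h$. By \eqref{eq:taylor} and \eqref{eq:diff},
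\[
[\beta]_2\le2\alpha_m,\qquad\sum_l[\tau_l+\overline\tau_l]_2\le4\alpha_m,\qquad[\beta_l]_2\le6\alpha_m .
\]
By \eqref{eq:exp}, the $l$-th term of the last sum in \eqref{eq:id2} has seminorm $[\,\cdot\,]_4$ at most $18\alpha_m^2p_l/w_l=18\cdot2^{-l}\alpha_m^2$. Therefore
\begin{equation}\label{eq:est1}
[M_0+\tfrac12(\beta+\tau)^2]_4\le62\alpha_m^2\le62\cdot32^m\eta^2 .
\end{equation}

Given $R$ and $Z$, the measures $\bbe_W[q_{-R}(W)\delta_{WZ}]$ and $\delta_{-RZ}$ have the same moments up to order five. So \eqref{eq:taylor} and \eqref{eq:double} yield
\[
[\Phi_l-\overline F_l]_6\le C\,\bbe\big[\one_{C_l}(1\wedge|Z|^6)\big]\le Cp_l\,64^{m-l+1}.
\]
Moreover $\|p\tau+\sum_lu_l\Phi_l\|\le Ch^2$. From \eqref{eq:id1} and \eqref{eq:h},
\begin{equation}\label{eq:est2}
[M-M_0]_6\le Ch^{5/2}+C\,64^m\sum_l2^l\alpha_l^2\,64^{-l}\le C\,64^m\eta^2 .
\end{equation}

Finally, $[A]_2$ and $[\beta+\tau]_2$ are at most $4h$, and $A-\beta-\tau=(\delta_{-a}-I)\tau$. Hence
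\begin{equation}\label{eq:est3}
[A^2-(\beta+\tau)^2]_3\le16h^{5/2}\le16\eta^2 .
\end{equation}
By \eqref{eq:Mequiv}, the measure $M+pA$, which has total mass zero, has norm at most $Ch^2$. Thus $[M]_2\le Ch^2$. Since $\delta_{-a}(D-F)=e^{A+M}-I-A$, \eqref{eq:exp} gives
\[
[\delta_{-a}(D-F)-M-\tfrac12A^2]_6\le Ch^3\le C\eta^2 .
\]
By \eqref{eq:est1}--\eqref{eq:est3}, $[M+A^2/2]_6\le C\,64^m\eta^2$, and the proposition follows.
\end{proof}

We can now prove the quantitative form of Khintchine's theorem announced in the abstract.

\begin{thm}\label{thm:main}
Let $X_j=x_j+R_jZ_j$, $1\le j\le n$, be independent random vectors in $\bbr^d$, each of the form \eqref{eq:class}, and let $\Delta$ be given by \eqref{eq:Delta}. There is a shifted compound Poisson law $D$ such that
\[
\|\call(X_1+\dots+X_n)-D\|\le(d/\kappa)^c\,\Delta,
\]
where $c$ is an absolute constant. In particular, $\dist(F^n)\le(d/\kappa)^c/n$ for all $F\in\calu(\kappa)$ and all $n\ge1$.
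\end{thm}

\begin{proof}
After a translation, all the $x_j$ vanish. Let $F_j=\call(X_j)$, let $D_j$ and $\eta_j$ be given by Proposition \ref{prop:local}, and let $D=D_1\cdots D_n$. Then
\[
F_1\cdots F_n-D=\sum_{j=1}^n(F_j-D_j)\prod_{i<j}F_i\prod_{i>j}D_i .
\]
Both $F_i$ and $D_i$ dominate $(\kappa/24)\call(WZ_i)$. Apply \eqref{eq:smooth} to the $j$-th term, with $J=\{i:i\ne j\}$, $\lambda=1$, $\theta=\kappa/24$ and $q=18$. Since $\sum_m4^{-18m}2^{35m}=2$, the norm of this term is at most $\eta_j^2$ times a fixed power of $d/\kappa$. By Lemma \ref{lem:alpha},
\[
\sum_j\eta_j^2\le4d^4\Delta\sum_{l\ge0}2^{-l}=8d^4\Delta .
\]
For identically distributed summands, $\varepsilon_j=N/n$, and so $\Delta\le1/n$.
\end{proof}

\begin{rem}
(i) For star unimodal summands, $\bbe R_j^2\ge1/3$. Replacing $Z_j$ by $X_j-x_j$ in \eqref{eq:Delta} then changes $\Delta$ by a factor of at most nine. The bound can thus be read directly from the summands, centered at their modes.

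(ii) The correction terms in \eqref{eq:Lambda} cannot be replaced by a better centering. Let $F=(1-p)I+pU$, where $U$ is uniform on $[0,1]$ and $np=\frac12\ln n$. Consider the accompanying laws $D_a=\delta_{na}\CP(n\delta_{-a}F)$. If $a\ne0$, then $D_a(\{0\})=O(1/n)$, whereas $F^n(\{0\})\sim n^{-1/2}$. If $a=0$, compare the characteristic functions at $\xi=(np)^{-1/2}$. Both are bounded away from zero, and their ratio is $1+(1/8+o(1))p$. Hence $\inf_a\|F^n-D_a\|$ is at least of order $(\ln n)/n$.
\end{rem}

\section{Laws With Several Modes}\label{sec:multi}

With several modes, the sum also records how many summands came from each mode. These counts are integers, and the approximating law has to respect this. As in Presman's treatment of the binomial law \cite{P83}, we round the shift and compensate by changing a few jump intensities.

\begin{thm}\label{thm:multi}
Let $k\ge1$, and let $F$ be a mixture of $k+1$ laws of $\calu(\kappa)$, with arbitrary weights and centers. For every $n\ge1$, there is a shifted compound Poisson law $D$ such that
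\[
\|F^n-D\|\le C\,n^{-2/3},
\]
where $C$ depends only on $d$, $k$ and $\kappa$.
\end{thm}

\begin{proof}
Here the constants $C$ depend only on $d,k,\kappa$, and $n$ may be assumed larger than any such constant. Let the weights be $\pi_0\ge\pi_1,\dots,\pi_k>0$, and the centers $x_0,\dots,x_k$. Translate so that $x_0=0$.

\emph{Step 1: lifting and smoothing.} Let $e_0=0$, and let $e_1,\dots,e_k$ be the canonical basis of $\bbz^k$. Let $Y=(E,RZ)\in\bbz^k\times\bbr^d$, where $\bbp(E=e_i)=\pi_i$ and, given $E=e_i$, the pair $(R,Z)$ is that of the $i$-th component. The linear map $(t,x)\mapsto\sum_it_ix_i+x$ sends $\call(Y)$ to $F$. It preserves shifted compound Poisson laws and does not increase the norm. So from now on $F=\call(Y)$.

Let $|x|_m$ be the norms of Section \ref{sec:smooth} for $n$ copies of $Z$. By Lemma \ref{lem:alpha}, $\bbe(1\wedge|Z|_m^2)\le2d^24^m/n$. Extend these norms to $\bbr^k\times\bbr^d$ by
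\[
|(t,x)|_m=|x|_m+C_1\,2^m\sum_{i=1}^k\frac{|t_i|}{\sqrt{n\pi_i}},
\]
with a constant $C_1$ to be chosen. Then \eqref{eq:double} still holds, and
\begin{equation}\label{eq:Ymom}
\bbe(1\wedge|Y|_m^2)\le C\,4^m/n,\qquad m\ge0 .
\end{equation}
Let $U$ be the uniform law on $[0,1]^k\times\{0\}$, and let $n_1=\lfloor n/700\rfloor$. We claim that, for every $q\ge1$ and every finite signed measure $M$ on $\bbr^{k+d}$,
\begin{equation}\label{eq:smooth2}
\|MF^{7n_1}U^6\|\le C(q)\sum_{m\ge0}4^{-qm}[M]_{m,6}.
\end{equation}
Indeed, $F\ge(\kappa/2)\call(E,WZ)$. Apply Proposition \ref{prop:smooth} to $n_1$ summands, conditioning also on their first components. It represents $F^{n_1}$ as a mixture of laws having factors $g_1,\dots,g_6$, which are regular for $|\cdot|_{m^*}$ in the directions of $\{0\}\times\bbr^d$. It suffices to check that if $g$ is regular for $|\cdot|_m$ in these directions, then $gF^{n_1}U$ is regular for $|\cdot|_m$ in all directions.

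Let $F_{(i)}=\call(Y\mid E=e_i)$, and let $Y_j$ be independent copies of $Y$, with first components $E_j$. By exchangeability,
\[
(F_{(i)}-F_{(0)})F^{n_1}=\bbe\Big[\frac1{n_1+1}\sum_{j=0}^{n_1}\Big(\frac{\one_{E_j=e_i}}{\pi_i}-\frac{\one_{E_j=e_0}}{\pi_0}\Big)\delta_{Y_0+\dots+Y_{n_1}}\Big].
\]
By the Cauchy--Schwarz inequality, this measure has norm at most $(2/(n_1\pi_i))^{1/2}$. Also, for $0\le i\le k$,
\[
\|(F_{(i)}-\delta_{(e_i,0)})g\|\le2\,\bbe\big(1\wedge|Z|_m\mid E=e_i\big)\le C\,2^m(n\pi_i)^{-1/2}.
\]
Now $\partial_{(e_i,0)}U$ is the product of $\delta_{(e_i,0)}-I$ and a probability measure. Since $\pi_0\ge\pi_i$, it follows that $\|\partial_{(e_i,0)}gF^{n_1}U\|\le C_12^m(n\pi_i)^{-1/2}$ for a suitable $C_1$. This proves \eqref{eq:smooth2}.

\emph{Step 2: three kinds of jumps.} Choose $\ell$ with $4^\ell\le n^{1/3}<4^{\ell+1}$. Call $i\in\{1,\dots,k\}$ \emph{frequent} if $\bbp(E=e_i,\,|Y|_\ell\le1)\ge n^{-2/3}$. Define the events
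\[
S=\{|Y|_\ell>1\}\cup\bigcup_{i\ge1\text{ not frequent}}\{E=e_i\},\qquad B=\{|Y|_{2\ell}\le1\}\setminus S,\qquad T=(B\cup S)^c .
\]
By \eqref{eq:Ymom}, the probabilities $p_S$ and $p_T$ of $S$ and $T$ satisfy
\[
p_S\le Cn^{-2/3},\qquad p:=p_S+p_T\le Cn^{-1/3}.
\]
Below, $m$ ranges over $0,\dots,\ell$ and $|\cdot|=|\cdot|_m$. A number is $O(t)$ if it is bounded by $C2^{cm}t$, with $c$ absolute. We write $M=O_s(t)$ if $[M]_{m,s}=O(t)$, and
\[
M\approx M'\quad\text{if}\quad M-M'=O_6(n^{-5/3}).
\]
Outside $S$ we have $|Y|\le2^{m-\ell}=O(n^{-1/6})$. On $B$ we have $|Y|=O(n^{-1/3})$.

Let $F_B=\call(Y\mid B)$, and let $Y_1',\dots,Y_4'$ have law $F_B$, independently of each other and of $Y$. Put $a=\bbe Y_1'$ and $\beta=\call(Y_1'-a)-I$. By \eqref{eq:Ymom},
\begin{equation}\label{eq:bulk}
\bbe|Y_1'|^2=O(n^{-1}),\qquad\bbe|Y_1'|^3=O(n^{-4/3}),\qquad\bbe|Y_1'|^4=O(n^{-5/3}).
\end{equation}
The measure
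\[
\Gamma=\tfrac1{24}\call(3Y_1'-Y_2'-Y_3'-Y_4')+\tfrac14\call(Y_1'-Y_2')
\]
lives on $\bbz^k\times\bbr^d$. Its moments of orders one, two and three are those of $Y_1'-a$, because $12/24+2/4=1$ and $(27-3)/24=1$. So, by \eqref{eq:taylor},
\begin{equation}\label{eq:gamma}
\gamma:=\Gamma-\tfrac7{24}I\approx\beta,\qquad\beta,\gamma=O_2(n^{-1}),\qquad\overline\beta-\beta=O_3(n^{-4/3}).
\end{equation}

Let $V_S$ and $V_T$ be the laws of $Y-Y_1'$ restricted to $S$ and to $T$. Put $\rho_S=V_S-p_SI$, $\rho_T=V_T-p_TI$ and $\rho=\rho_S+\rho_T$. By \eqref{eq:diff}, \eqref{eq:Ymom}, \eqref{eq:bulk} and the Cauchy--Schwarz inequality,
\begin{gather}
\rho_S=O_1(n^{-5/6}),\qquad\rho_T=O_1(n^{-2/3}),\qquad\rho_T+\overline\rho_T=O_2(n^{-1}),\label{eq:rho}\\
\int|y|\,dV_T=O(n^{-2/3}),\qquad\int|y|^4\,dV_T=O(n^{-4/3}).\label{eq:VT}
\end{gather}
Write $A:=\delta_{-a}F-I=(1-p)\beta+\sigma$. Here $\sigma+pI$ is the law of $Y-a$ restricted to $S\cup T$, so that $\sigma=O_1(n^{-2/3})$. Since $\overline F_B=\delta_{-a}(I+\overline\beta)$, we have $\rho=\sigma+p\overline\beta+\overline\beta\sigma\approx\sigma+p\beta$. Together with \eqref{eq:gamma} and \eqref{eq:rho}, this gives
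\begin{equation}\label{eq:A}
A\approx(1-2p)\gamma+\rho,\qquad-\tfrac12\rho^2\approx-\rho_T(\rho_S+\tfrac12\rho_T)\approx\overline\rho_T(\rho_S+\tfrac12\rho_T).
\end{equation}

\emph{Step 3: positivity and the shift.} The last expression in \eqref{eq:A} contains the negative term $-r\overline V_T$, where $r=p_S+p_T/2$. We remove it, and round the shift, by the same device. For a finite positive measure $V$ with bounded support, let
\[
\Psi(V)=\int\big(\delta_{-y}+\tfrac12\delta_{2y}-3\delta_y+\tfrac32I\big)V(dy),\qquad v=3\int y\,V(dy).
\]
The first moment of $\Psi(V)$ is $-v$, and its moments of orders zero, two and three vanish.

For frequent $i$, let $V_i$ be the conditional law of $Y-Y_1'$ given that $E=e_i$, that $S$ does not occur, and that $Y_1'$ has first component zero. This event has probability at least $n^{-2/3}(\pi_0-p)\ge n^{-2/3}/(2k+2)$. Hence $V_i\le Cn^{2/3}F\overline F_B$. Take
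\[
V=rV_T+\frac1{3n}\sum_{i\text{ frequent}}c_iV_i,\qquad0\le c_i<1 .
\]
The coefficient $c_i$ adds $c_ie_i$ to the first component of $n(a+v)$. If $i$ is not frequent, the $i$-th coordinate of $a+v$ is zero. We can therefore choose the $c_i$ so that
\begin{equation}\label{eq:integer}
n(a+v)\in\bbz^k\times\bbr^d .
\end{equation}
By \eqref{eq:VT}, and since $|y|=O(n^{-1/6})$ under $V_i$, we have $\int|y|\,dV=O(n^{-1})$ and $\int|y|^4\,dV=O(n^{-5/3})$. By Taylor's formula,
\begin{equation}\label{eq:Psi}
|v|=O(n^{-1}),\qquad\Psi(V)=O_1(n^{-1}),\qquad\Psi(V)\approx-\partial_v .
\end{equation}

Now define
\[
G=(1-2p)\gamma+\rho+\overline\rho_T(\rho_S+\tfrac12\rho_T)+\Psi(V).
\]
This measure has total mass zero. With $V_*=V_S+V_T/2$, we have $G\equiv\Lambda$, where
\[
\Lambda=\big((1-2p)\Gamma+V_S+V_T\big)+\Big(\overline V_TV_*+\overline V-r\overline V_T+\tfrac12\int\delta_{2y}V(dy)\Big)-\big(p_TV_*+3V\big).
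\]
Note that $F\overline F_B=(1-p)F_B\overline F_B+V_S+V_T$. So the first bracket is at least $F\overline F_B/8$, the second is nonnegative, and the third is at most $Cn^{-1/3}F\overline F_B$. For large $n$, therefore, $\Lambda\ge F\overline F_B/16$ and $\|\Lambda\|\le1$. Put
\[
D_1=\delta_{a+v}\CP(\Lambda),\qquad D=D_1^n .
\]
By \eqref{eq:integer}, $D$ is a shifted compound Poisson law on $\bbz^k\times\bbr^d$.

\emph{Step 4: the comparison.} By \eqref{eq:gamma}--\eqref{eq:Psi},
\[
G\approx A-\tfrac12\rho^2-\partial_v,\qquad G-\rho=O_2(n^{-1}),\qquad G=O_2(n^{-2/3}).
\]
Thus $G^2\approx\rho^2$, and \eqref{eq:exp} gives $e^G\approx I+A-\partial_v$. Also $[e^G-I]_{m,2}\le[G]_{m,2}$, so that $(\delta_v-I)e^G\approx\delta_v-I\approx\partial_v$. Adding these relations, we get $\delta_ve^G\approx I+A$, that is,
\[
D_1\approx F .
\]
Each of $F$ and $D_1$ dominates $1/(16e)$ times a probability measure having $F$ as a convolution factor. Since $7n_1\le n/100$ and $16e<50$, Hoeffding's inequality applies: outside a part of mass $Ce^{-n/C}$, each product $F^jD_1^{n-1-j}$ has $F^{7n_1}$ as a factor. Telescoping and \eqref{eq:smooth2}, with a large absolute $q$, now give
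\begin{align*}
\|(F^n-D)U^6\|&\le n\|(F-D_1)F^{7n_1}U^6\|+Cne^{-n/C}\\
&\le Cn\sum_{m\le\ell}4^{-qm}2^{cm}n^{-5/3}+Cn\,4^{-q\ell}+Cne^{-n/C}\le Cn^{-2/3}.
\end{align*}
Since $F^n-D$ lives on $\bbz^k\times\bbr^d$, Lemma \ref{lem:spline} removes the factor $U^6$.
\end{proof}

\section{Applications and Lower Bounds}\label{sec:appl}

The quantity $\Delta$ can often be bounded with no knowledge of the tails. We begin with summands which are present only with some probability.

\begin{cor}\label{cor:rare}
Let $Q=\call(RZ)$ be as in \eqref{eq:class}, and let $F_j=(1-p_j)I+p_jQ$, with $0\le p_j\le1$. Then
\[
\dist(F_1\cdots F_n)\le(d/\kappa)^c\,\frac{\sum_jp_j^2}{(1+\sum_jp_j)^2}.
\]
\end{cor}

\begin{proof}
Here $\varepsilon_j(\xi)=p_jt$, where $t=\bbe(1\wedge\langle\xi,Z\rangle^2)\le1$. The ratio in \eqref{eq:Delta} increases with $t$.
\end{proof}

For comparison, the bounds for the accompanying law which follow from the inequalities of Le Cam \cite{LC} and of Barbour and Hall \cite{BH} are of order $\sum p_j^2$ and $\sum p_j^2/(1+\sum p_j)$. For weighted sums, Theorem \ref{thm:main} gives a bound of the form of a fourth order Lyapunov ratio, even when there is no first moment. This bound is sharp for every choice of the weights.

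\begin{cor}\label{cor:weights}
Let $X_1,\dots,X_n$ be independent with a common law in $\calu(\kappa)$, and let $\sum_jb_j^2=1$. Then
\[
\dist\Big(\call\Big(\sum_jb_jX_j\Big)\Big)\le(d/\kappa)^c\sum_jb_j^4 .
\]
If the $X_j$ are uniform on $[-1,1]$, then the left-hand side is at least $\frac1{160}\sum_jb_j^4$.
\end{cor}

\begin{proof}
Fix $\xi$ with $N(\xi)>0$, and let $y_j=b_j^2$. Then $z_j:=\varepsilon_j(\xi)/N(\xi)=f(y_j)$, where $f(0)=0$, $f(y)$ increases and $f(y)/y$ decreases. So, as $y_j$ increases, the differences $z_j-y_j$ pass from nonnegative to nonpositive values, and they sum to zero. Since $z_j+y_j$ increases with $y_j$, we get $\sum_j(z_j-y_j)(z_j+y_j)\le0$. Hence $\Delta\le L:=\sum_jb_j^4$.

For the lower bound, let $\varphi$ be the characteristic function of the sum. For $|t|<\pi$ we have $\ln(\sin t/t)=-\sum_{i\ge1}a_it^{2i}$, with $a_i>0$ and $a_2=1/180$. Therefore
\[
\varphi(1)^4\ge\sin^41\ge\tfrac12,\qquad\varphi(2)\le\varphi(1)^4e^{-L/15}.
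\]
An infinitely divisible characteristic function $\psi$ satisfies $|\psi(2)|\ge|\psi(1)|^4$, because $1-\cos2x\le4(1-\cos x)$. If $\sup|\varphi-\psi|\le\delta$, it follows that $5\delta\ge\varphi(1)^4-\varphi(2)\ge L/32$.
\end{proof}

With two modes, the obstruction is arithmetic. It goes back to Meshalkin \cite{M} and Arak (see \cite[Chapter VIII]{AZ}). We include a short proof of the form needed here.

\begin{prop}\label{prop:lower}
Let $P_n$ be the binomial law with parameters $n$ and $p=n^{-2/3}$. There is an absolute $c>0$ such that $\dist(P_n)\ge cn^{-2/3}$ for all large $n$.
\end{prop}

\begin{proof}
Let $\lambda=np=n^{1/3}$. Suppose that $D$ is infinitely divisible and that $\delta=\|P_n-D\|\le c\lambda^{-2}$, with $c$ small. Then $D$ has an atom, so $D=\delta_b\CP(\nu)$ with $\nu$ finite \cite[Theorem 27.4]{S}. Its characteristic function is within $\delta$ of one at every point $2\pi j$. Hence $\int(1-\cos2\pi jx)\,\nu(dx)\le2\delta$, and averaging over $j$ gives $\nu(\bbr\setminus\bbz)\le2\delta$. At the cost of replacing $\delta$ by $5\delta$, we may thus assume that $\nu$ lives on $\bbz$. This forces $b\in\bbz$.

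Let $t=\lambda^{-1/2}$. For $|\xi|\le8t$, the characteristic function of $P_n$ is bounded away from zero. Comparing logarithms, with $z=e^{i\xi}-1$, we get
\begin{equation}\label{eq:log}
ib\xi+\int(e^{i\xi x}-1)\,\nu(dx)=\lambda z-\frac{z^2}{2\lambda}+O(\delta+\lambda^{-9/2}).
\end{equation}
Let
\[
s(x)=\int_0^x\Big(\frac{\sin tu}{tu}\Big)^2du,\qquad f(x)=s(x)s(x-1).
\]
The function $s$ is odd and increasing. As $n\to\infty$, $s(1)\to1$ and $f(2)\to2$. We have $f(0)=f(1)=0$ and $f'(0)=-s(1)$, while $f\ge f(2)\ge1$ at all the other integers.

The function $f-s(\infty)^2$ has spectrum in $[-4t,4t]$, and is bounded by $C\lambda/(1+t|x|)$. By the Plancherel identity and the Cauchy--Schwarz inequality, $f(x)=\int e^{i\xi x}\omega(d\xi)$ for a measure $\omega$ on $[-4t,4t]$ with $\|\omega\|\le C\lambda$. Integrating \eqref{eq:log} against $\omega$, and against its convolution square, gives
\[
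\int f\,d\nu-bs(1)=-\frac{1+O(c)+o(1)}\lambda,\qquad\int f^2\,d\nu=O(c)+o(1).
\]
For small $c$ and large $n$, the first relation forces $b>0$. Then $b\ge1$, and so $\int f\,d\nu\ge1/2$. Since $f^2\ge f$ on $\bbz$, this contradicts the second relation.
\end{proof}

The laws used in the two lower bounds can be placed on a coordinate axis of $\bbr^d$. The uniform law remains star unimodal there, the Bernoulli law is a mixture of two point masses, and projections preserve infinite divisibility. Theorems \ref{thm:main} and \ref{thm:multi} therefore give the exact rates.

\begin{thm}\label{thm:exact}
Let $\mathcal M_{d,k}$ be the class of mixtures of at most $k$ star unimodal laws on $\bbr^d$. For fixed $d$ and $k$, as $n\to\infty$,
\[
\sup_{F\in\mathcal M_{d,k}}\dist(F^n)\asymp
\begin{cases}
n^{-1},&k=1,\\
n^{-2/3},&k\ge2 .
\end{cases}
\]
\end{thm}

We close with three questions which our proofs leave open. The first is to find the best power of the dimension in Theorem \ref{thm:main}. The second is to find how the constant of Theorem \ref{thm:multi} grows with the number of modes. The third is to extend Theorem \ref{thm:main} to dependent summands, where Stein's method, in the form proposed in \cite{AH}, would be the natural tool.

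\appendix
\section{Appendix}

We gather here the three technical results used above. For $q=1$, the first is the familiar bound on the sum of leave-one-out leverage scores, see e.g.\ \cite{CLM}.

\begin{lem}\label{lem:lev}
Let $z_1,\dots,z_n\in\bbr^d$ and $\zeta>0$. For $B\subset\{1,\dots,n\}$, let $\Sigma_B=\zeta\,\mathrm{Id}+\sum_{i\notin B}z_iz_i^\top$. Then, for $q\ge1$,
\[
\sum_{|B|=q}\ \prod_{i\in B}\big(1\wedge z_i^\top\Sigma_B^{-1}z_i\big)\le\big((q+1)d\big)^q .
\]
\end{lem}

\begin{proof}
List the elements of $B$ as $i_1,\dots,i_q$, so that the numbers $t_r=z_{i_r}^\top\Sigma_B^{-1}z_{i_r}$ decrease. Let $\Sigma^{(r)}=\Sigma_{\{i_1,\dots,i_{r-1}\}}$ and $\xi=\Sigma_B^{-1}z_{i_r}$. For $l\ge r$ we have $\langle\xi,z_{i_l}\rangle^2\le t_rt_l\le t_r^2$, and so $\xi^\top\Sigma^{(r)}\xi\le t_r+qt_r^2$. Since $\langle\xi,z_{i_r}\rangle=t_r$, the Cauchy--Schwarz inequality gives
\[
z_{i_r}^\top(\Sigma^{(r)})^{-1}z_{i_r}\ge\frac{t_r}{1+qt_r}\ge\frac{1\wedge t_r}{q+1}.
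\]
The sum to be bounded is thus at most $(q+1)^q$ times the sum of $\prod_rz_{i_r}^\top(\Sigma^{(r)})^{-1}z_{i_r}$ over all sequences of distinct indices. For fixed $i_1,\dots,i_{r-1}$, the sum of the $r$-th factor over $i_r$ is $\operatorname{tr}(\mathrm{Id}-\zeta(\Sigma^{(r)})^{-1})\le d$. Sum successively over $i_q,\dots,i_1$.
\end{proof}

\begin{lem}\label{lem:poly}
For $y\in[-1,1]$, there is a polynomial $q_y$, depending continuously on $y$, such that $\bbe[q_y(W)W^i]=y^i$ for $0\le i\le5$, and $|q_y|\le c_1\kappa^{-5}$ on $[1-\kappa,1]$. Here $c_1$ is an absolute constant.
\end{lem}

\begin{proof}
The law of $(1-W)/\kappa$ does not depend on $\kappa$. Let $P_0,\dots,P_5$ be its first orthonormal polynomials. The reproducing kernel
\[
q_y(r)=\sum_{i=0}^5P_i\Big(\frac{1-y}\kappa\Big)P_i\Big(\frac{1-r}\kappa\Big)
\]
has the required properties.
\end{proof}

The last lemma is a form of the classical stability of the B-spline basis \cite{dB}.

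\begin{lem}\label{lem:spline}
Let $M$ be a finite signed measure on $\bbz^k\times\bbr^d$, and let $U$ be the uniform law on $[0,1]^k\times\{0\}$. Then $\|M\|\le C^k\|MU^6\|$, with $C$ absolute.
\end{lem}

\begin{proof}
Let $b$ be the density of a sum of six independent uniform variables on $[0,1]$. For $0<t<1$ and $0\le j\le5$,
\[
b(t+j)=\frac1{5!}\sum_{i=0}^j(-1)^i\binom6i(t+j-i)^5 .
\]
These six polynomials are linearly independent, since they are triangular in $t^5,\dots,(t+5)^5$. Hence there is a bounded function $\psi$, vanishing outside $(0,1)$, with $\int\psi(t)b(t+j)\,dt=\one_{j=0}$ for all $j\in\bbz$. For a Borel function $f$ with $|f|\le1$, put
\[
\tilde f(t,x)=\sum_{j\in\bbz^k}f(j,x)\prod_{i=1}^k\psi(t_i-j_i).
\]
Then $|\tilde f|\le\|\psi\|_\infty^k$ and $\int\tilde f\,d(MU^6)=\int f\,dM$.
\end{proof}

\end{document}
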